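\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\it Proof}.\hspace{2mm}}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\tht}{\tilde{\theta}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\SCA}{\Sigma^{1-}_{2}\mbox{\rm -CA}}
\newcommand{\PCA}{\Pi^{1}_{1}\mbox{\rm -CA}_{0}}

\begin{document}

\title{A short wellfoundedness proof for the notation systems $OT_{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arai showed that $\SCA+\PCA$ proves the wellfoundedness of each of his notation systems $OT_{N}$ for one stable ordinal.
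We give a short proof of this theorem.
We call a set $X$ distinguished if it is well ordered and is an initial segment of $\G(X)$, for an explicit arithmetical operator $\G$.
The maximal distinguished set then exists by Zermelo's argument, and one minimal counterexample lemma, applied twice, shows that it contains every term.
\end{abstract}

\section{Introduction}

The computable notation systems $OT_{N}$ were designed by Arai for the analysis \cite{stable} of a set theory ${\sf KP}\ell^{r}+(M\prec_{\Sigma_{1}}V)$ with one stable ordinal.
The purpose of this note is to give a short proof of the following result, Theorem 1.2 of \cite{A}.

\begin{theorem}\label{th:wf}
Let $N$ be a positive integer. It is provable in $\SCA+\PCA$ that $(OT_{N},<)$ is a well ordering.
\end{theorem}

This is the lower bound in the ordinal analysis stated in \cite[Theorem 1.3]{A}.
The upper bound, which is quoted there from \cite{stable}, plays no part here; cf.\ Remark \ref{rem:uniform}.

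The proof in \cite{A}, like its later variant \cite{Pi11}, rests on the distinguished sets of Buchholz \cite{Buchholz}.
These are defined there through the well-founded parts of a family of closure sets $\mathcal{C}^{\alpha}(X)$.
Much of the work goes into relating these sets for different $\alpha$, with the help of four kinds of coefficients.
A further long computation assigns ranks to Mahlo degrees.

We dispense with the closure sets.
Imagine listing terms in increasing order, possibly with omissions.
A term $\alpha$ is ready as soon as its maximal subterms below $\alpha$ have been listed.
A ready term $\psi_{\pi}^{g}(b)$ that has not been listed blocks the terms between itself and $\pi$.
At each step we list the least new term that is ready and not blocked.
Our distinguished sets are the stages of this process, and there are three gains.

\begin{enumerate}
\item
If candidates remain but none is least, then they lie on a single infinite chain of collapses.
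This is nearly immediate from the definition, and it replaces the key Lemma 3.26 of \cite{A} together with its preparations.
\item
A single argument, Lemma \ref{lem:key}, yields closure under all term constructors.
It serves both for the terms above the stable ordinal $\bS$ and for the whole system.
\item
The comparison of Mahlo degrees is handled by Higman's lemma in a few lines.
A rank is needed only for stepping down, where a simple one suffices.
Irreducibility of degrees is never used.
\end{enumerate}

Several ingredients are borrowed.
The outline is that of \cite{A}: form a maximal distinguished set, add finitely many well-founded parts above $\bS$, rank the degrees, and induct on the argument of $\psi$.
Our rank is a simplification of the one in \cite[Definition 2.15]{A}.
Our $\G$ is a variant of the operator of that name in \cite{I,II}, where it drives non-monotone inductive definitions; Arai credits the underlying technique to Buchholz and to Setzer \cite{Setzer}.
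The comparison of distinguished sets is Zermelo's \cite{Zermelo}, and deducing wellfoundedness from Kruskal's theorem is a standard device \cite{Gallier}.

As in \cite{A}, the finitary fact that the comparison rules define a computable linear order is taken as part of the specification of the system, and what we prove is wellfoundedness.
One auxiliary relation of \cite{A} needs an amendment for linearity to hold.
Our proof covers both the printed and the amended relation; see Remark \ref{rem:lx}.

\subsection{The formal theory}

The scheme $\SCA$ is comprehension for $\Sigma^{1}_{2}$-formulas without set parameters. For $\PCA$ see \cite{Simpson}.
We use $\SCA$ once, in Proposition \ref{prp:W}, and argue in $\PCA$ everywhere else.
All inductions are on arithmetical formulas with set parameters.
We quote one combinatorial result.

\begin{theorem}[Higman \cite{Higman}, Kruskal \cite{Kruskal}]\label{th:HK}
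Let $Q$ be a well-quasi-order.
The finite sequences over $Q$, and the finite ordered trees labelled in $Q$, are well-quasi-ordered by (homeomorphic) embeddings that weakly increase labels.
\end{theorem}

The usual proof by minimal bad sequences is available in $\PCA$, cf.\ \cite{Marcone,FRW}.

Section \ref{sec:OT} recalls the notation system and proves what we need about Mahlo degrees.
Section \ref{sec:wf} contains the wellfoundedness proof.
The integer $N$ is fixed from now on, and IH stands for the induction hypothesis.

\section{The ordinal terms}\label{sec:OT}

The definitions in the first two subsections are those of \cite[Section 2]{A}.
All ordinals below are terms of $OT_{N}$, and ordinal arithmetic is carried out on terms.
We write $X<\alpha$ if every element of $X$ is below $\alpha$, and $X\cap\alpha$ for $\{\beta\in X:\beta<\alpha\}$.
Set-valued operations on terms are extended to sets of terms by taking unions.
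For $c\leq d$ the difference is given by $c+(d-c)=d$.

\subsection{Finite functions}

Let $\Lambda=\Omega_{\bS+N}$, and let $\varphi$ be the binary Veblen function.
Put $\tht_{\omega^{b}}(\xi)=\varphi b(\Lambda\cdot\xi)$, so that $\tht_{1}(\xi)=\Lambda^{\xi}$.
For $c=\omega^{b_{1}}+\cdots+\omega^{b_{k}}<\Lambda$ in Cantor normal form, put $\tht_{c}=\tht_{\omega^{b_{1}}}\circ\cdots\circ\tht_{\omega^{b_{k}}}$; in particular $\tht_{0}$ is the identity.
Each $\tht_{c}$ is strictly increasing and satisfies $\xi\leq\tht_{c}(\xi)$.
For $c>0$ its values are additively principal.
If $b>0$ and $\xi\geq2$, then $\tht_{\omega^{b}}(\xi)$ is an epsilon number above $\Lambda$ and is fixed by $\tht_{c}$ for all $c<\omega^{b}$. Hence
\begin{equation}\label{eq:comp}
\tht_{c+d}(\xi)=\tht_{c}(\tht_{d}(\xi))\qquad(\xi\geq2).
\end{equation}

Let $\xi=\Lambda^{\zeta_{m}}a_{m}+\cdots+\Lambda^{\zeta_{0}}a_{0}$ be in Cantor normal form with base $\Lambda$.
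The \emph{parts} of $\xi$ are the initial subsums of this sum. Its \emph{head} is $hd(\xi)=\Lambda^{\zeta_{m}}$, and its \emph{tail} is $tl(\xi)=\Lambda^{\zeta_{0}}$.
The normal form of a power $\zeta$ of $\Lambda$ is $\zeta=\tht_{b}(\xi)>\xi$, where $b$ is a power of $\omega$, and $b>1$ only if $\zeta=\Lambda^{\zeta}$.
For such a $\zeta$ let
\[
\tht_{-d}(\zeta)=
\begin{cases}
\tht_{b-d}(\xi) & \text{if } d\leq b,\\
\tht_{-(d-b)}(hd(\xi)) & \text{if } d>b \text{ and } \xi>0,\\
0 & \text{otherwise.}
\end{cases}
\]
Then
\begin{equation}\label{eq:inv}
\tht_{-d}(\zeta)\geq2\ \Rightarrow\ \tht_{d}(\tht_{-d}(\zeta))\leq\zeta .
\end{equation}
Indeed, for $d\leq b$ equality holds: this is trivial for $d\in\{0,b\}$, and otherwise $b>1$, so $\xi\geq2$ and (\ref{eq:comp}) applies.
For $d>b$, (\ref{eq:comp}) and induction along the recursion bound the left side by $\tht_{b}(hd(\xi))\leq\zeta$.

\begin{definition}\label{df:fin}{\rm
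A \emph{finite function} $f$ assigns a term $f(c)$ to each $c<\Lambda$ and has finite support $\supp(f)=\{c:f(c)\neq0\}$.
Let $K(f)=\bigcup\{\{c,f(c)\}:c\in\supp(f)\}$.
\begin{enumerate}
\item
$f<^{c}\xi$ holds if $f$ vanishes on $[c,\Lambda)$.
Otherwise it holds iff $\xi$ has a part $\mu>f(c)$ such that $f<^{d}\tht_{-(d-c)}(tl(\mu))$ for the least $d>c$ in $\supp(f)$, if there is such a $d$.
\item
$f$ is a \emph{step-down} of $g$ if there are $c<d\in\supp(g)$ such that $f$ and $g$ agree below $c$, both vanish on the interval $(c,d)$, and
\[
f(c)<g(c)+\tht_{d-c}(g(d))\cdot\omega,\qquad f<^{d}g(d).
\]
\item
$f<^{b}_{lx}g$ holds iff there is a least $c\geq b$ with $f(c)\neq g(c)$, and one of the following is true.
\begin{enumerate}
\item
$f(c)<g(c)$, and $f<^{d}_{lx}g$ for every $d>c$ in $\supp(f)$ with $tl(\mu)\leq\tht_{d-c}(f(d))$. Here $\mu$ is the shortest part of $g(c)$ exceeding $f(c)$.
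\item
$f(c)>g(c)$, and $f<^{d}_{lx}g$ for some $d>c$ in $\supp(g)$ with $tl(\nu)\leq\tht_{d-c}(g(d))$. Here $\nu$ is the shortest part of $f(c)$ exceeding $g(c)$.
\end{enumerate}
We write $<_{lx}$ for $<^{0}_{lx}$.
\end{enumerate}
}\end{definition}

\subsection{The notation system $OT_{N}$}

Write $\sigma_{0}=\bS$ and $\sigma_{n}=\Omega_{\bS+n}$ for $0<n\leq N$, and let $\sigma_{N+1}=\infty$ be a symbol above all terms.
The following table lists the terms $\alpha$ with their sets $P(\alpha)$ of immediate subterms.
\[
\begin{array}{l|l}
\alpha & P(\alpha)\\ \hline
\text{the constants } 0,\Omega_{1},\sigma_{0},\ldots,\sigma_{N} & \emptyset\\
\alpha_{m}+\cdots+\alpha_{0}\text{ in normal form},\ m>0 & \{\alpha_{0},\ldots,\alpha_{m}\}\\
\varphi\beta\gamma\text{ in normal form} & \{\beta,\gamma\}\\
\Omega_{\kappa+n}\text{ with }\kappa\in\Psi_{N},\ 0<n\leq N & \{\kappa\}\\
\psi_{\kappa}^{f}(a) & \{\kappa,a\}\cup K(f)
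\end{array}
\]
The $\psi$-term $\alpha=\psi_{\kappa}^{f}(a)$ has \emph{subscript} $\kappa$, \emph{argument} $a$ and \emph{degree} $m(\alpha)=f$.
All other terms are called \emph{plain}.
The \emph{regular} terms are $\bS$, the terms $\Omega_{\beta}$, and the $\psi$-terms of nonempty degree.

Take a term $\gamma$ apart until the pieces fall below $\delta$.
Let $E_{\delta}(\gamma)$ be the set of pieces, and $U_{\delta}(\gamma)$ the set of terms taken apart. That is,
\[
\begin{array}{lll}
E_{\delta}(\gamma)=\{\gamma\}, & U_{\delta}(\gamma)=\emptyset & \text{if }\gamma<\delta,\\
E_{\delta}(\gamma)=E_{\delta}(P(\gamma)), & U_{\delta}(\gamma)=\{\gamma\}\cup U_{\delta}(P(\gamma)) & \text{if }\gamma\geq\delta.
\end{array}
\]
The hull $\Hu_{a}(\delta)$ consists of those $\gamma$ for which every $\psi$-term in $U_{\delta}(\gamma)$ has argument below $a$.\footnote{The sets $K_{X}$ of \cite[Definition 2.20]{A} also exclude certain terms from $U_{\delta}(\gamma)$, whatever $a$ is. Our arguments are the same with or without this exclusion. Also, the set $E_{\bS}$ of \cite{A} splits the pieces further along $+$ and $\varphi$ and omits constants. This does not change (F3), where $\alpha$ is strongly critical and above $\Omega_{1}$.}

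To form $\alpha=\psi_{\kappa}^{f}(a)$ one requires $P(\alpha)\subset\Hu_{a}(\alpha)$ and one of the following.
\begin{enumerate}
\item[(F1)] $\kappa$ is regular and $f=\emptyset$.
\item[(F2)] $\kappa=\bS$ and $\supp(f)$ is a singleton.
\item[(F3)] $\kappa\in\Psi_{N}$, $f$ is a step-down of $m(\kappa)$, and $E_{\bS}(K(f))<\alpha$.
\end{enumerate}
The terms formed by (F2) and (F3) make up $\Psi_{N}$.
In \cite[Definition 2.20]{A} some further side conditions are imposed, such as irreducibility of $f$. We never use them.

The order obeys the following rules, cf.\ \cite[Definition 2.6, Proposition 2.14]{A}.
\begin{enumerate}
\item[(O1)]
$0<\Omega_{1}<\sigma_{0}<\cdots<\sigma_{N}$.
Sums and $\varphi$-terms are compared as usual, all other nonzero terms being strongly critical.
The term $\Omega_{\kappa+n}$ increases with $\kappa\in\Psi_{N}$ and lies between $\kappa$ and $\bS$.
Thus $P(\alpha)<\alpha$ for plain $\alpha$.
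\item[(O2)]
Let $\alpha=\psi_{\kappa}^{f}(a)$. Then $\alpha<\kappa$, and every plain $\gamma<\kappa$ with $P(\gamma)<\alpha$ is below $\alpha$.
\item[(O3)]
Let $\beta=\psi_{\pi}^{g}(b)$ and $\alpha=\psi_{\kappa}^{f}(a)$. Then $\beta<\alpha$ iff one of these holds:
\begin{enumerate}
\item[(i)] $\pi\leq\alpha$;
\item[(ii)] $b<a$, $\beta<\kappa$ and $P(\beta)\subset\Hu_{a}(\alpha)$;
\item[(iii)] $b>a$ and $P(\alpha)\not\subset\Hu_{b}(\beta)$;
\item[(iv)] $b=a$, $\kappa<\pi$ and $\kappa\notin\Hu_{b}(\beta)$;
\item[(v)] $b=a$, $\pi=\kappa$, $K(g)\subset\Hu_{a}(\alpha)$ and $g<_{lx}f$;
\item[(vi)] $b=a$, $\pi=\kappa$ and $K(f)\not\subset\Hu_{b}(\beta)$.
\end{enumerate}
\end{enumerate}

\subsection{Degrees over a well-ordered set}

For a set $X$ of terms, let $X'$ consist of $X$, the constants, and the terms $\Omega_{\kappa+n}$ with $\kappa\in X\cap\Psi_{N}$.
Let $\overline{X}$ be the closure of $X'$ under $+$, $\varphi$ and $\xi\mapsto\Lambda\cdot\xi$.
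Every plain $\alpha$ with $P(\alpha)\subset X$ belongs to $\overline{X}$.

\begin{proposition}\label{prp:bar}
If $X$ is well ordered, then so is $\overline{X}$.
\end{proposition}
\begin{proof}
$X'$ is a finite union of well-ordered sets.
Each element of $\overline{X}$ is the value of a finite tree with leaves labelled in $X'$ and inner nodes labelled by the three operations.
The operations are weakly increasing in each argument, and their values are at least as large as their arguments.
So if one tree embeds in another, its value is at most the value of the other.
By Theorem \ref{th:HK} there is no infinite descending sequence of values.
\end{proof}

\begin{lemma}\label{lem:deg}
Let $X$ be well ordered, with $P(\alpha)\subset X$ for every plain $\alpha\in X$.
Let $f_{0},f_{1},\ldots$ be finite functions with $K(f_{i})\subset X$.
\begin{enumerate}
\item\label{deg:lx} There are $i<j$ such that $f_{j}<_{lx}f_{i}$ fails.
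\item\label{deg:sd} There is an $i$ such that $f_{i+1}$ is not a step-down of $f_{i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lem:deg}.\ref{deg:lx}.
Regard each $f_{i}$ as a finite sequence of pairs $(c,f_{i}(c))\in X\times X$, with pairs ordered componentwise.
Theorem \ref{th:HK} gives $i<j$ such that, with $g=f_{i}$ and $f=f_{j}$, for every $c\in\supp(g)$ there is a $d\geq c$ with $g(c)\leq f(d)$.

Suppose that $f<^{b}_{lx}g$, and let $c\geq b$ be least with $f(c)\neq g(c)$.
We claim that $f<^{d}_{lx}g$ for some $d>c$.
In case (b) this is part of the definition.
In case (a) choose $d\geq c$ with $g(c)\leq f(d)$.
Then $d>c$ since $f(c)<g(c)$, and $tl(\mu)\leq g(c)\leq f(d)\leq\tht_{d-c}(f(d))$, which gives the claim.
As the supports are finite, this step cannot be repeated forever. So $f<^{b}_{lx}g$ fails for every $b$.

\medskip\noindent
\ref{lem:deg}.\ref{deg:sd}.
Define a rank by
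\[
o_{c}(f)=
\begin{cases}
f(c)+\tht_{d-c}(o_{d}(f)) & \text{if $d$ is the least point of $\supp(f)$ above $c$},\\
f(c)+1 & \text{if there is no such point.}
\end{cases}
\]
Then $o_{c}(f)>f(c)$.
If $c<d$ and $f$ vanishes on $(c,d)$, then (\ref{eq:comp}) yields
\begin{equation}\label{eq:o}
o_{c}(f)\leq f(c)+\tht_{d-c}(o_{d}(f)),\ \text{ with equality unless $f$ vanishes on $[d,\Lambda)$.}
\end{equation}
Next we show, by induction on the number of support points above $c$, that
\begin{equation}\label{eq:below}
\xi>0\ \&\ f<^{c}\xi\ \Rightarrow\ o_{c}(f)\leq\xi .
\end{equation}
If $f$ vanishes on $[c,\Lambda)$, then $o_{c}(f)=1$.
Otherwise let $\mu>f(c)$ be the witnessing part of $\xi$.
As $\mu$ is a multiple of the additively principal number $tl(\mu)$, we have $f(c)+tl(\mu)\leq\mu\leq\xi$.
This suffices if no support point lies above $c$.
If $d$ is the next one, put $\eta=\tht_{-(d-c)}(tl(\mu))$.
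From $f<^{d}\eta$ we get $\eta>f(d)\geq1$, and $o_{d}(f)\leq\eta$ by IH.
Hence $\tht_{d-c}(o_{d}(f))\leq tl(\mu)$ by (\ref{eq:inv}), and (\ref{eq:below}) follows.

Now let $f$ be a step-down of $g$, witnessed by $c<d$, and put $\tau=\tht_{d-c}(g(d))$.
By (\ref{eq:below}) we have $o_{d}(f)\leq g(d)<o_{d}(g)$. So (\ref{eq:o}) gives
\[
o_{c}(f)\leq f(c)+\tau<g(c)+\tau\cdot\omega\leq g(c)+\tht_{d-c}(o_{d}(g))=o_{c}(g).
\]
Since $f$ and $g$ agree below $c$, (\ref{eq:o}) carries this strict inequality down through the support points below $c$, and we obtain $o_{0}(f)<o_{0}(g)$.

Finally $o_{0}(f_{i})\in\overline{X}$.
For if $d\in X$, then $\tht_{d-c}$ is composed of maps $\xi\mapsto\varphi b(\Lambda\cdot\xi)$ with $\omega^{b}$ a summand of $d$, and $b\in X$ by the hypothesis on $X$.
By Proposition \ref{prp:bar} the ranks $o_{0}(f_{i})$ cannot decrease forever.
\end{proof}

\begin{remark}\label{rem:lx}{\rm
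Definition \ref{df:fin}.3 is $<_{lx}$ as printed in \cite[Definition 2.11]{A}. This relation has a cycle:
\[
\{2\mapsto1\}\ <_{lx}\ \{0\mapsto\Lambda^{\Lambda+1}\}\ <_{lx}\ \{1\mapsto\Lambda+1\}\ <_{lx}\ \{2\mapsto1\}.
\]
(Use $\tht_{2}(1)<\Lambda^{\Lambda+1}$, $\tht_{1}(\Lambda+1)=\Lambda^{\Lambda+1}$ and $\tht_{1}(1)=\Lambda$, in this order.)
So $<_{lx}$ has to be amended if the terms $\psi_{\bS}^{f}(0)$ are to be linearly ordered by (O3).
A natural choice is to compare first $o_{0}(f)$, then the size of the support, and then the lists of pairs $(c,f(c))$ lexicographically.
This is a linear order on all finite functions, and it extends stepping down.
It satisfies Lemma \ref{lem:deg}.\ref{deg:lx} at once, because $o_{0}(f_{i})\in\overline{X}$.
Alternatively one may change the tests on tails in (a) and (b); the proof above remains valid as long as the test in (a) succeeds whenever $tl(\mu)\leq f(d)$.
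Section \ref{sec:wf} uses $<_{lx}$ only through Lemma \ref{lem:deg}.\ref{deg:lx}, so the choice of amendment does not affect it.
}\end{remark}

\section{Wellfoundedness proof}\label{sec:wf}

\subsection{Coefficients}

Let $\delta\leq\eta$. Two facts follow by induction on the length of $\gamma$.
First, $E_{\delta}(\gamma)=E_{\delta}(E_{\eta}(\gamma))$. Second,
\begin{equation}\label{eq:same}
\text{if $E_{\eta}(\gamma)<\delta$ or $U_{\delta}(\gamma)\cap\eta=\emptyset$, then $E_{\delta}(\gamma)=E_{\eta}(\gamma)$ and $U_{\delta}(\gamma)=U_{\eta}(\gamma)$.}
\end{equation}

\begin{definition}{\rm
Let $E(\alpha)=E_{\alpha}(P(\alpha))$ and $U(\alpha)=U_{\alpha}(P(\alpha))$.
If $\alpha$ is a $\psi$-term, let $\alpha^{*}$ be its subscript.
If $\alpha$ is plain, let $\alpha^{*}$ be the least $\sigma_{n}>\alpha$, where $n\leq N+1$.
}\end{definition}

Thus $E(\alpha)=E_{\alpha}(\alpha)$ consists of proper subterms of $\alpha$ that lie below $\alpha$, and $E(\alpha)=P(\alpha)$ for plain $\alpha$.
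The first fact above gives
\begin{equation}\label{eq:EE}
E_{\delta}(\alpha)=E_{\delta}(E(\alpha))\qquad(\delta\leq\alpha).
\end{equation}

\begin{proposition}\label{prp:coef}
\begin{enumerate}
\item\label{c:star}
If $\alpha^{*}\neq\infty$, then $E(\alpha^{*})\subset E(\alpha)$.
\item\label{c:sigma}
No $\sigma_{n}$ lies strictly between $\alpha$ and $\alpha^{*}$.
If $\sigma_{n}\leq\alpha<\sigma_{n+1}$, then $\alpha^{*}=\sigma_{n+1}$.
\item\label{c:comp}
Let $\beta=\psi_{\pi}^{g}(b)$ and $E(\alpha)<\beta<\alpha<\pi$.
Then $\alpha$ is a $\psi$-term $\psi_{\kappa}^{f}(a)$.
Moreover either $b<a$, or else $b=a$, $\pi=\kappa$ and $g<_{lx}f$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{prp:coef}.\ref{c:star}.
Since $E(\sigma_{n})=\emptyset$, we may assume $\alpha=\psi_{\kappa}^{f}(a)$.
Suppose that $U(\alpha)$ has an element below $\kappa$, and let $\gamma$ be a shortest one.
If $\gamma$ is plain, then $P(\gamma)<\alpha$ by minimality, and $\gamma<\alpha$ by (O2).
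If $\gamma$ is a $\psi$-term, then $P(\alpha)\subset\Hu_{a}(\alpha)$ shows that its argument is below $a$ and that $P(\gamma)\subset\Hu_{a}(\alpha)$. So $\gamma<\alpha$ by (O3)(ii).
Both cases contradict $\gamma\in U(\alpha)$.
Hence $U_{\alpha}(\kappa)\cap\kappa=\emptyset$, and (\ref{eq:same}) gives $E(\kappa)=E_{\alpha}(\kappa)\subset E(\alpha)$.

\medskip\noindent
\ref{prp:coef}.\ref{c:sigma}.
For plain $\alpha$ this is the definition.
For $\psi$-terms use (O2), and note that the only regular terms above $\bS$ are $\sigma_{1},\ldots,\sigma_{N}$.

\medskip\noindent
\ref{prp:coef}.\ref{c:comp}.
If $\alpha$ were plain, (O2) would give $\alpha<\beta$. So let $\alpha=\psi_{\kappa}^{f}(a)$.
By (\ref{eq:same}) we have $U_{\beta}(P(\alpha))=U_{\alpha}(P(\alpha))$, and hence $P(\alpha)\subset\Hu_{a}(\beta)$.
This excludes (iii), (iv) and (vi) in (O3), while $\alpha<\pi$ excludes (i).
Only (ii) and (v) remain.
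\end{proof}

\subsection{Distinguished sets}

\begin{definition}{\rm
Let $X\subset OT_{N}$.
A term $\alpha$ is \emph{ready} for $X$ if $E(\alpha)\subset X$.
A \emph{hole} of $X$ is a ready term that is not in $X$. Put
\[
\G(X)=\{\alpha:\alpha\text{ is ready for $X$, and no hole $\beta$ of $X$ has }\beta<\alpha<\beta^{*}\}.
\]
$X$ is \emph{distinguished} if it is well ordered and is an initial segment of $\G(X)$.
Let $\W$ be the union of all distinguished sets.
}\end{definition}

The operator $\G$ is arithmetical.
It is also \emph{local}: whether $\alpha\in\G(X)$ depends only on $X\cap\alpha$.

\begin{proposition}\label{prp:W}
$\W$ is a distinguished set, and $\G(\W)\setminus\W$ has no least element.
\end{proposition}
\begin{proof}
Being distinguished is a $\Pi^{1}_{1}$-property without set parameters, so $\W$ exists by $\SCA$.

Let $X\neq Y$ be distinguished.
Their union is well ordered, so there is a least $\alpha$ on which they differ, say $\alpha\in X\setminus Y$.
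By locality $\alpha\in\G(Y)\setminus Y$.
Hence $Y<\alpha$, and $Y=X\cap\alpha$.
It follows that each distinguished set is an initial segment of $\W$.
Therefore $\W$ is well ordered and, by locality, is an initial segment of $\G(\W)$.

Suppose that $\alpha$ is least in $\G(\W)\setminus\W$. Then $\W<\alpha$.
By locality, the elements of $\G(\W\cup\{\alpha\})$ up to $\alpha$ are exactly those of $\W\cup\{\alpha\}$.
So $\W\cup\{\alpha\}$ is distinguished, which contradicts $\alpha\notin\W$.
\end{proof}

\subsection{Fixed points of $\G$}

The next lemma says that a well-ordered fixed point of $\G$ omits nothing.
We state it relative to a lower bound $\rho$.

\begin{lemma}\label{lem:key}
Let $\rho\in\{0,\bS\}$.
Let $X$ be well ordered with $X\subset\G(X)$, and suppose that every $\alpha\geq\rho$ in $\G(X)$ belongs to $X$.
Then $X$ contains every $\gamma$ with $E_{\rho}(\gamma)\subset X$.
\end{lemma}
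\begin{proof}
Call $\alpha$ \emph{critical} if $\alpha\geq\rho$, $P(\alpha)\subset X$ and $\alpha\notin X$.
By induction on the length of $\gamma$, it suffices to show that there are no critical terms.

Every element of $X$ is ready.
So (\ref{eq:EE}) and induction on length give $E_{\delta}(X)\subset X$ for all $\delta$, and therefore every critical term is a hole.
Also, if $\beta$ is a hole, then $X$ does not meet $[\beta,\beta^{*})$, because $X\subset\G(X)$. Hence
\begin{equation}\label{eq:hole}
\text{if $\alpha$ and $\beta$ are holes and $\beta<\alpha<\beta^{*}$, then $E(\alpha)<\beta$.}
\end{equation}
A critical $\alpha$ is ready but is not in $\G(X)$.
So there is a hole $\beta$ with $\beta<\alpha<\beta^{*}$; we say that $\beta$ \emph{blocks} $\alpha$.
Here $E(\alpha)<\beta$ by (\ref{eq:hole}), and $\beta\geq\rho$ by Proposition \ref{prp:coef}.\ref{c:sigma}.
If $\beta$ is plain, then it is itself critical, since $P(\beta)=E(\beta)$.

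\medskip\noindent
{\bf Case 1}. Some plain term is critical.
The plain critical terms lie in $\overline{X}$, so by Proposition \ref{prp:bar} there is a least one, $\alpha$.
A hole that blocks $\alpha$ is plain by Proposition \ref{prp:coef}.\ref{c:comp}. It is thus a smaller plain critical term, a contradiction.

\medskip\noindent
{\bf Case 2}. There are critical terms, and all are $\psi$-terms.
Their arguments lie in $X$. Let $a$ be the least of these, and fix $\kappa$ such that the set $A$ of critical terms of the form $\psi_{\kappa}^{f}(a)$ is nonempty.
If $\beta<\alpha$ are in $A$, then $m(\beta)<_{lx}m(\alpha)$ by (\ref{eq:hole}) and Proposition \ref{prp:coef}.\ref{c:comp}.
So by Lemma \ref{lem:deg}.\ref{deg:lx} the set $A$ has a least element $\alpha$.

Let $\beta$ block $\alpha$.
It is not plain, so $\beta=\psi_{\pi}^{g}(b)$, and $b\leq a$ by Proposition \ref{prp:coef}.\ref{c:comp}.
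Since $E(\beta)\subset X$, a shortest element of $U(\beta)\setminus X$ would be critical.
It would then be a $\psi$-term, and its argument would be below $b\leq a$ because $P(\beta)\subset\Hu_{b}(\beta)$.
This is impossible by the choice of $a$.
Hence $P(\beta)\subset U(\beta)\cup E(\beta)\subset X$, and $\beta$ is critical.
The choice of $a$ now gives $b=a$, and then $\pi=\kappa$ by Proposition \ref{prp:coef}.\ref{c:comp}.
So $\beta\in A$ and $\beta<\alpha$, a contradiction.
\end{proof}

Above $\bS$ a fixed point is obtained in $N+1$ steps.

\begin{lemma}\label{lem:above}
Let $W<\bS$ be well ordered with $W\subset\G(W)$.
Then there is a well-ordered set $X\subset\G(X)$ that contains every $\gamma$ with $E_{\bS}(\gamma)\subset W$.
\end{lemma}
\begin{proof}
Let $X_{0}=W$. For $n\leq N$ put
\[
C_{n}=\{\alpha:\sigma_{n}\leq\alpha<\sigma_{n+1}\ \&\ E_{\sigma_{n}}(\alpha)\subset X_{n}\},
\]
and let $X_{n+1}$ be the union of $X_{n}$ and the well-founded part of $C_{n}$.
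These sets exist by $N+1$ applications of $\Pi^{1}_{1}$-comprehension.
The set $X=X_{N+1}$ is well ordered, and $X\cap\sigma_{n}=X_{n}$.
By locality $W\subset\G(X)$.

Let $\sigma_{n}\leq\alpha<\sigma_{n+1}$. By (\ref{eq:EE}),
\begin{equation}\label{eq:C}
\alpha\in C_{n}\ \Leftrightarrow\ E(\alpha)\subset X_{n}\cup C_{n}.
\end{equation}
In particular every term of $[\sigma_{n},\sigma_{n+1})$ that is ready for $X$ lies in $C_{n}$.
By Proposition \ref{prp:coef}.\ref{c:sigma}, $\alpha\in\G(X)$ iff $\alpha$ is ready and $[\sigma_{n},\alpha)$ contains no hole.
We claim that
\[
\alpha\in\G(X)\ \Leftrightarrow\ \alpha\in C_{n}\ \&\ C_{n}\cap\alpha\subset X .
\]
If the right side holds, then $\alpha$ is ready by (\ref{eq:C}), and a hole in $[\sigma_{n},\alpha)$ would lie in $(C_{n}\cap\alpha)\setminus X=\emptyset$.
If the left side holds, then $\alpha\in C_{n}$, and a shortest element of $(C_{n}\cap\alpha)\setminus X$ would be a hole by (\ref{eq:C}).
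This proves the claim.

The right side says that $\alpha$ is in the well-founded part of $C_{n}$, that is, $\alpha\in X$.
So $X$ and $\G(X)$ agree from $\bS$ on, and Lemma \ref{lem:key} applies with $\rho=\bS$.
\end{proof}

\subsection{End of the proof}

\begin{lemma}\label{lem:fix}
$\G(\W)=\W$.
\end{lemma}
\begin{proof}
Otherwise Proposition \ref{prp:W} gives a sequence $\alpha_{0}>\alpha_{1}>\cdots$ in $\G(\W)\setminus\W$. Its members are holes of $\W$ lying above $\W$.

Let $\gamma$ be any hole with $\W<\gamma<\alpha_{i}$.
Then $\gamma^{*}\leq\alpha_{i}$ because $\alpha_{i}\in\G(\W)$, and $\gamma^{*}$ is again a hole by Proposition \ref{prp:coef}.\ref{c:star}.
The map $\gamma\mapsto\gamma^{*}$ cannot be iterated forever, since each application either shortens the term or moves up to some $\sigma_{n}$.
So iterating it from $\alpha_{i+1}$ leads through holes to $\alpha_{i}$.
Joining these finite chains, we obtain holes
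\[
\gamma_{0}>\gamma_{1}>\cdots\quad\text{above $\W$, with }\gamma_{i+1}^{*}=\gamma_{i}.
\]
After discarding finitely many, none of them is a $\sigma_{n}$.

For $i\geq1$ the term $\gamma_{i}$ is then a $\psi$-term with subscript $\gamma_{i-1}\neq\bS$.
Its degree $f_{i}$ is nonempty, since $\gamma_{i}$ is itself a subscript.
Hence $\gamma_{i}$ is formed by (F3).
It follows that $\W<\gamma_{i}<\bS$, that $f_{i+1}$ is a step-down of $f_{i}$, and that $E_{\bS}(K(f_{i}))<\gamma_{i}$.
By (\ref{eq:same}),
\[
E_{\bS}(K(f_{i}))=E_{\gamma_{i}}(K(f_{i}))\subset E(\gamma_{i})\subset\W .
\]
Lemma \ref{lem:above} now gives a well-ordered set $X\subset\G(X)$ that includes every $K(f_{i})$.
For plain $\alpha\in X$ we have $P(\alpha)=E(\alpha)\subset X$.
This contradicts Lemma \ref{lem:deg}.\ref{deg:sd}.
\end{proof}

\noindent{\it Proof} of Theorem \ref{th:wf}.\hspace{2mm}
By Proposition \ref{prp:W} and Lemma \ref{lem:fix}, $\W$ is a well-ordered fixed point of $\G$.
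Apply Lemma \ref{lem:key} with $\rho=0$.
Since $E_{0}(\gamma)=\emptyset$ for every term $\gamma$, we obtain $OT_{N}=\W$.
\hspace*{\fill}$\Box$

\begin{remark}\label{rem:uniform}{\rm
The scheme $\SCA$ was needed only to obtain some distinguished set $W$ such that $\G(W)\setminus W$ has no least element.
The existence of such a $W$ is a $\Sigma^{1}_{2}$-statement about $N$.
(The last subsection of \cite{A} likewise uses only a $\Sigma^{1}_{2}$-property of its maximal set.)
In ${\sf KP}\ell^{r}+(M\prec_{\Sigma_{1}}V)$ a witness can therefore be found in $M$.
As $M$ is a model of ${\sf KP}i$, the recursion of Lemma \ref{lem:above} can be run there with $N$ as a variable.
So this set theory appears to prove the wellfoundedness of all the $OT_{N}$ at once.
We do not see how to reconcile this with the identification, in \cite[Theorem 1.3]{A}, of its ordinal with the supremum of the order types of the sets $OT_{N}\cap\Omega_{1}$.
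For that reason we have not restated the identification. Theorem \ref{th:wf} does not depend on it.
}\end{remark}

\end{document}
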